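\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\coh}{\mathfrak{C}}
\newcommand{\mb}{\bar m}

\begin{document}

\title{A Heisenberg-Limited Atom Laser from Two-Body Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that collisions can give an atom laser Heisenberg-limited coherence. A four-mode trap with a static two-body Hamiltonian and a linear output coupler is pumped one atom at a time. The coherence functions of the resulting master equation are obtained to all orders, without linearisation, for large stored atom number $\mu$. The beam approaches an ideal laser beam whose most populated mode holds $(9\pi^2/1024)\mu^4$ atoms, compared with order $\mu^2$ for previous atom laser models. The coefficient exceeds the best published value for any laser with Poissonian output by 40\%. We conclude with a bound on the effect of residual elastic collisions.
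\end{abstract}

\section{Introduction}

A continuously pumped atom laser can put far more atoms into one mode of its beam than it holds in its trap. The population of that mode is called the coherence $\coh$ \cite{Baker}. For a flux $R$ and a Lorentzian line of full width $\ell$ it equals $4R/\ell$. A basic problem of atom laser theory is to find how large $\coh$ can be when the trap holds $\mu$ atoms on average.

In their review of the subject, Ballagh and Savage \cite{BS} anticipated that atom lasers would share the line narrowing of optical lasers, $\ell\propto1/\mu$, which amounts to $\coh\propto\mu^2$. They also stressed that interactions work against this narrowing. In the models of Holland \textit{et al.}\ \cite{Holland} and Wiseman \textit{et al.}\ \cite{WMW} collisions supply the gain, but they also convert number noise into frequency noise \cite{Zobay}. Wiseman and Thomsen \cite{WT} showed that feedback can remove much of this broadening. However, even without interactions, a single mode which is linearly damped at rate $\kappa$ has at best $\ell=\kappa/4\mu$, or $\coh=16\mu^2$ \cite{Wiseman99}.

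The theory of optical lasers has since gone further. Baker \textit{et al.}\ \cite{Baker} proved that a laser with a nearly ideal beam obeys the Heisenberg limit $\coh=O(\mu^4)$. They found numerically that $\coh\approx0.062\mu^4$ is reached if the matrix elements of the gain and output operators are nearly independent of the photon number. These operators are prescribed level by level, and are to be synthesised by time dependent control. Ostrowski \textit{et al.}\ extended the models to sub-Poissonian beams \cite{Ost23}, and gave an analytic treatment based on linearisation \cite{Ost25}. Designs which start from a specific coupling have reached $\mu^3$ for a Josephson circuit \cite{Liu}, and most recently $\mu^{8/3}$ for a superradiant laser \cite{Somech}. Cascaded amplifiers can exceed $\mu^4$, but their output is far from an ideal laser beam \cite{Ost26}.

In this paper we show that the $\mu^4$ scaling can be reached with two-body collisions and an ordinary linear output coupler. Our main result is that a four-mode model has exactly Poissonian counting statistics, asymptotically ideal coherence functions of every order, and
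\begin{equation}
\coh=\frac{9\pi^2}{1024}\,\mu^4\,[1+o(1)]\approx0.0867\mu^4 , \label{main}
\end{equation}
where $\mu$ counts the atoms in all four modes. This is proved for a master equation which describes the limit of short, energy selective pump pulses. To our knowledge, earlier published demonstrations that the Heisenberg limit is attainable are all numerical or approximate.

We begin in section 2 with the definitions of coherence. The model is presented in section 3 and its steady state is analysed in section 4. In section 5 we calculate the coherence functions and collect the results. Finally, in section 6 we consider elastic collisions.

\section{Coherence}

In this section we fix our notation and recall the Heisenberg limit. The beam is described by a field with $[\Psi(t),\Psi^\dagger(t')]=\delta(t-t')$ and stationary flux $R=\langle\Psi^\dagger\Psi\rangle$. Its normalised coherence functions are
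\begin{equation}
g^{(l)}(t_1,\ldots,t_{2l})=R^{-l}\langle\Psi^\dagger(t_1)\cdots\Psi^\dagger(t_l)\Psi(t_{l+1})\cdots\Psi(t_{2l})\rangle ,
\end{equation}
and $\coh$ is the peak of the spectrum,
\begin{equation}
\coh=\max_\omega R\int_{-\infty}^{\infty}g^{(1)}(\tau,0)e^{-i\omega\tau}d\tau .
\end{equation}
An ideal laser beam is a coherent state of constant intensity whose phase diffuses at rate $\ell$. Let $j(t)$ be the number of annihilation operators, minus the number of creation operators, with times before $t$. The ideal beam has
\begin{equation}
g^{(l)}_{\rm id}=\exp\Big[-\frac{\ell}{2}\int j(t)^2dt\Big]. \label{ideal}
\end{equation}

The theorem of Baker \textit{et al.}\ \cite{Baker} assumes a one dimensional beam, no external phase reference, a unique steady state, and $g^{(1)}$ and $g^{(2)}$ close to Eq.(\ref{ideal}) with $\ell=4R/\coh$. Their quantitative requirement is that
\begin{equation}
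g^{(2)}-g^{(2)}_{\rm id}=o(\coh^{-1/2}) \label{cond}
\end{equation}
whenever the four times lie in an interval of length $(3\coh/2)^{1/2}/R$. The conclusion is $\coh\le[2.9748+o(1)]\mu^4$. We use this theorem only to show that the exponent in Eq.(\ref{main}) is optimal under these conditions.

\section{The Atom Laser Model}

In this section we construct a ladder of many-body states of equal energy, on which the atomic field has a nearly constant amplitude. We then add the output coupling and the gain.

\subsection{Dark states}

The trap has bosonic modes $a,b,c,d$. The first three have the same single particle energy, which we take as zero. The Hamiltonian is
\begin{equation}
H=\hbar\Delta\,d^\dagger d+\hbar\Omega\,(d^\dagger Q+Q^\dagger d),\qquad
Q=(1+\epsilon\,c^\dagger c)\,c-\lambda\,b^\dagger a^2 , \label{H}
\end{equation}
with $\Delta,\Omega>0$, $0<\lambda\le1$ and $0\le\epsilon\le1$. It contains only one-body and two-body terms. The term $d^\dagger c$ is a Rabi coupling. The term $d^\dagger b^\dagger a^2$ is a collision $a+a\to b+d$, of the kind used by Holland \textit{et al.}\ \cite{Holland} and found in spinor condensates \cite{Law}. The term in $\epsilon$ is a weak collision $c+c\to c+d$. It improves the coefficient of $\mu^4$, but is not needed for the scaling.

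$H$ conserves the total atom number and the imbalance $q=b^\dagger b-c^\dagger c-d^\dagger d$. The pump and the output coupler will act only on mode $a$, so $q$ is fixed by initially placing $q$ atoms in mode $b$. We take $q\ge4$ and write the total number as $n+q$, with $n\ge0$. Each value of $n$ labels a finite dimensional sector.

Within a sector, the states with $d$ empty are $|m,k\rangle$, having occupations $(m,k+q,k,0)$ with $m=n-2k$ and $0\le k\le K=\lfloor n/2\rfloor$. Let $|k)$, for $0\le k<K$, have occupations $(n-2k-2,k+q+1,k,0)$. Then
\begin{gather}
Q|m,k\rangle=\sqrt{Y_k}\,|k-1)-\sqrt{X_k}\,|k), \label{Qmat}\\
X_k=\lambda^2(k+q+1)m(m-1),\qquad Y_k=k[1+\epsilon(k-1)]^2 .\nonumber
\end{gather}
The equation $Q\psi=0$ is therefore the recursion $\sqrt{Y_{k+1}}\psi_{k+1}=\sqrt{X_k}\psi_k$, whose normalised solution is
\begin{equation}
|n\rangle=\sum_{m+2k=n}\Big(\frac{\mb^mB_k}{m!\,z_n}\Big)^{1/2}|m,k\rangle,\qquad
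z_n=\sum_{m+2k=n}\frac{\mb^m}{m!}B_k , \label{dark}
\end{equation}
where
\begin{equation}
B_k=\binom{k+q}{q}(\lambda\mb)^{2k}\prod_{i=0}^{k-1}(1+\epsilon i)^{-2}. \label{B}
\end{equation}
The positive constant $\mb$ cancels from $|n\rangle$ and will be chosen later. These are dark states: the two amplitudes for putting an atom into $d$ cancel, and $H|n\rangle=0$ for every $n$. Hence the collisions cause no number dependent frequency shift. Applying $a$ to Eq.(\ref{dark}) gives
\begin{equation}
a|n\rangle=\sqrt{\mb}\,r_n|n-1\rangle,\qquad r_n^2=z_{n-1}/z_n,\qquad r_0=0 . \label{lower}
\end{equation}
Removing an atom from mode $a$ thus leaves the system exactly on the ladder.

The mechanism can be seen by treating the amplitudes as classical. For $\epsilon=0$ and $|b|\approx|c|$, the condition $Q=0$ requires $|a|^2\approx1/\lambda$, whatever the total number. Mode $a$ is clamped, rather like the pump of a parametric oscillator above threshold, and additional atoms are stored as pairs in $b$ and $c$. The linear operator $a$ then has the nearly constant matrix elements which Baker \textit{et al.}\ \cite{Baker} and Liu \textit{et al.}\ \cite{Liu} identified as the route to a narrow line.

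\subsection{Energy gap}

The pump must be able to distinguish $|n\rangle$ from the other states in its sector. We first show that $QQ^\dagger\ge\lambda^2n$ on the states $|k)$, using a standard device for birth and death processes \cite{Chen}. By Eq.(\ref{Qmat}), $QQ^\dagger$ is tridiagonal, with diagonal elements $X_k+Y_{k+1}$ and elements $-(X_{k+1}Y_{k+1})^{1/2}$ between $k$ and $k+1$. A diagonal similarity transformation changes the off-diagonal elements of row $k$ into
\[
-Y_k\,\frac{k+q+1}{k+q}\qquad\mbox{and}\qquad-X_{k+1}\,\frac{k+q+1}{k+q+2}.
\]
The first has modulus at most $Y_{k+1}$. Since $m\ge2$, the diagonal element exceeds the sum of the two moduli by at least
\[
\lambda^2(k+q+1)(4m-6)\ge\lambda^2(k+1)m\ge\lambda^2n .
\]
The bound follows from Gershgorin's theorem.

Now suppose that $\Delta\ge16\Omega(n+q)^2$. Because $\|d^\dagger Q+Q^\dagger d\|\le4(n+q)^2$, the compression $H_\perp$ of $H/\hbar$ to the states with $d$ occupied is at least $3\Delta/4$. Consider an eigenvector orthogonal to $|n\rangle$, with energy $\hbar E$ and $|E|<\Delta/2$. Its component $\psi$ with $d$ empty is nonzero. Eliminating the other component gives, with $v=d^\dagger Q\psi$,
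\begin{equation}
-E\|\psi\|^2=\Omega^2\langle v|(H_\perp-E)^{-1}|v\rangle\ge\frac{\Omega^2\|v\|^2}{\Delta-E}\ge\frac{\Omega^2\lambda^2n}{2\Delta}\|\psi\|^2 . \label{gap}
\end{equation}
The first inequality is that of Cauchy and Schwarz, with $\langle v|H_\perp|v\rangle=\Delta\|v\|^2$. Thus $|n\rangle$ is separated from all other levels in its sector by at least $\hbar\Omega^2\lambda^2n/2\Delta$.

For any $n$, the determinant of $H/\hbar\Delta$ on the orthogonal complement of $|n\rangle$ is a polynomial in $\Omega/\Delta$, and by Eq.(\ref{gap}) it is not identically zero. We choose $\Omega/\Delta$ outside the countable set of roots of these polynomials. Then $|n\rangle$ is the only zero energy state in every sector.

\subsection{Output coupling and gain}

The output coupler is the usual Markovian one, with loss term $\kappa(a\rho a^\dagger-\frac12\{a^\dagger a,\rho\})$. In normally ordered averages $\Psi$ may be replaced by $\sqrt\kappa\,a$, with the standard time ordering \cite{GC}.

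Pump atoms arrive singly, at Poisson times with rate $R$. We adapt two schemes which Wiseman introduced for a single mode laser \cite{Wiseman99,Wiseman97}. There are two zero energy source modes $s_1,s_2$, which are empty between arrivals. They have total occupation $N_s$ and collisional energy $\hbar UN_s(N_s-1)$, and are linearly coupled to the trap by
\begin{equation}
H_P(t)=\hbar\Omega_1(t)(s_2^\dagger s_1+s_1^\dagger s_2)-\hbar\Omega_2(t)(a^\dagger s_2+s_2^\dagger a).
\end{equation}
Suppose that an atom arrives when the trap is in $|n\rangle$. For $U/\Delta$ outside a countable set, the only accessible states of zero unperturbed energy are $|s_1;n\rangle$, $|s_2;n\rangle$ and $|0;n+1\rangle$. We let $\Delta,\Omega,U\to\infty$ at fixed ratios. The couplings to all other states then average to zero in the interaction picture, since the sector is finite dimensional. What remains is a three level system with couplings $\Omega_1$ and $-\Omega_2\sqrt{\mb}\,r_{n+1}$.

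For \textit{adiabatic gain} the atom starts in $s_1$, and the pulse $\Omega_2$ precedes $\Omega_1$. In the adiabatic limit the system follows the real, zero energy eigenvector $\Omega_2\sqrt{\mb}\,r_{n+1}|s_1;n\rangle+\Omega_1|0;n+1\rangle$. Hence $|n\rangle\to|n+1\rangle$ with no phase factor.

For \textit{stimulated gain} the atom starts in $s_2$ and $\Omega_1=0$. Pulses with $\sqrt{\mb}\int\Omega_2dt=\theta$ are repeated until $s_2$ is found to be empty. Summing over the number of attempts, the element $\rho_{n-1,n'-1}$ is transferred to $\rho_{nn'}$ with the factor
\[
\frac{\sin\theta r_n\sin\theta r_{n'}}{1-\cos\theta r_n\cos\theta r_{n'}}\longrightarrow\frac{2r_nr_{n'}}{r_n^2+r_{n'}^2}\qquad(\theta\to0).
\]
This is the gain of a conventional laser far above threshold.

In either case we take the transfer to be instantaneous on the time scales of pumping and loss. These limits are taken at fixed $R,\kappa,\lambda,\epsilon$ and $q$. Choosing $\mb=R/\kappa$, the master equation on the ladder is
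\begin{gather}
R^{-1}\dot\rho_{nn'}=\eta_{nn'}\rho_{n-1,n'-1}-\rho_{nn'}+r_{n+1}r_{n'+1}\rho_{n+1,n'+1}-\tfrac12(r_n^2+r_{n'}^2)\rho_{nn'}, \label{ME}\\
\eta_{nn'}=\Big(\frac{2r_nr_{n'}}{r_n^2+r_{n'}^2}\Big)^{\xi}.\nonumber
\end{gather}
Here $\xi=0$ for adiabatic gain and $\xi=1$ for stimulated gain, and terms with a negative index are absent. All couplings conserve the atom number, so none supplies a phase reference. For $\xi=0$ Eq.(\ref{ME}) has the form used by Baker \textit{et al.}\ \cite{Baker}, and for $\xi=1$ it belongs to the class introduced by Somech and Wiseman \cite{Somech}. The new feature is that the $r_n$ are produced by the Hamiltonian (\ref{H}).

\section{The Steady State}

In this section we estimate the number distribution and the matrix elements $r_n$. We fix $q\ge4$ and two constants $\alpha,\beta\ge0$, not both zero. The remaining parameters are expressed in terms of a large number $\nu$,
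\begin{equation}
\lambda\mb=e^{-\alpha/\nu},\qquad\epsilon=2\beta/\nu^2,\qquad2\ln\nu\le\mb\le\nu^{1/20}. \label{param}
\end{equation}
All limits from now on are $\nu\to\infty$. The letter $C$ denotes positive constants which are independent of $\nu$, $n$ and the times, and which may change from line to line.

By detailed balance, Eq.(\ref{ME}) has the diagonal steady state $p_n\propto z_n$. According to Eq.(\ref{dark}) this is the distribution of $m+2k$, where $m$ is Poissonian with mean $\mb$, and $k$ is independent with weights $B_k$. In particular the flux is $\kappa\mb=R$. The steady state on the ladder is unique. Indeed the populations obey an irreducible birth and death equation, while each off-diagonal obeys a recurrent birth and death equation with additional loss, and so decays.

\subsection{General bounds}

From Eq.(\ref{B}) we have $B_k\le C(k+1)^qe^{-k/C\nu}$ for all $k$, and $B_k\ge k^q/C$ for $k\le\nu$. With $n_-=\nu^{1/6}$ it follows that
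\begin{equation}
\sum_{n\le2n_-}p_n\le C(n_-/\nu)^{q+1}\le C\nu^{-25/6},\qquad\sum_np_ne^{n/C\nu}\le C . \label{tails}
\end{equation}
The region above $n_+=\nu\ln^2\nu$ therefore contributes less than any power of $1/\nu$ to each moment of $n$.

Let $\langle\cdot\rangle_n$ denote an average in $|n\rangle$. For $n\ge2$, Eqs.(\ref{dark})--(\ref{lower}) give
\begin{equation}
r_n^2r_{n-1}^2=\frac{z_{n-2}}{z_n}=\frac{\langle m(m-1)\rangle_n}{\mb^2}
=e^{2\alpha/\nu}\Big\langle\frac{k\,[1+\epsilon(k-1)]^2}{k+q}\Big\rangle_n . \label{two}
\end{equation}
Since $\langle m\rangle_n=\mb r_n^2$ and $\langle m^2\rangle_n\ge\langle m\rangle_n^2$, we also have
\begin{equation}
r_n^2\le r_{n-1}^2+1/\mb . \label{var}
\end{equation}
Hence $r_n^2(r_n^2-1/\mb)\le C(1+\epsilon n)^2$. In the other direction, $B_k\le(q+1)B_{k-1}$ implies $z_n\le(\mb^2+q+1)z_{n-2}$. Together with $r_1^2=1/\mb$, these inequalities give
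\begin{equation}
r_n^2\le C(1+\epsilon n),\qquad|\ln r_n|\le C\ln(\nu+n)\qquad(n\ge1). \label{crude}
\end{equation}

We next show that, if $n_*$ is the integer part of a sufficiently large fixed multiple of $\nu$, then
\begin{equation}
z_{n-2}/z_n\ge1+1/C\nu,\qquad r_n^2\ge\tfrac12\qquad(n\ge n_*). \label{right}
\end{equation}
The first bound is immediate from Eq.(\ref{two}) if $\langle m(m-1)\rangle_n\ge2\mb^2$. Otherwise Markov's inequality shows that $k\ge n/4$, except with probability $C\mb^2/n^2=o(1/\nu)$. For $k\ge n_*/4$ the quantity averaged in Eq.(\ref{two}), including its prefactor, is at least $1+1/C\nu$, because $\alpha+\beta>0$. This proves the first bound. The second follows because Eq.(\ref{var}) gives $r_n^2(r_n^2+1/\mb)\ge r_n^2r_{n+1}^2\ge1$.

For $n\le2n_*$, Eqs.(\ref{two}) and (\ref{crude}) give $z_{n-2}\le(1+C/\nu)z_n$ and $z_{n-1}\le Cz_n$. Consequently
\begin{equation}
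z_{n'}\le Cz_n\qquad(n'\le n\le2n_*). \label{left}
\end{equation}

\subsection{The central range}

The linewidth will be determined by the second difference of $\ln z_n$, which we now evaluate for $n_-\le n\le2n_+$. We write $B_k=e^{\phi(2k)}$, where for real $x\ge0$
\begin{equation}
\phi(x)=-\frac{\alpha x}{\nu}+\sum_{i=1}^q\ln\Big(1+\frac{x}{2i}\Big)-2\ln\frac{\epsilon^{x/2}\,\Gamma(1/\epsilon+x/2)}{\Gamma(1/\epsilon)} .
\end{equation}
The last term is absent if $\epsilon=0$. Its first three derivatives are $-\ln(1+\epsilon x/2)+O(\epsilon)$, $-\epsilon/(2+\epsilon x)+O(\epsilon^2)$ and $O(\epsilon^2)$. Thus $\phi'\ge-1$ on $[0,3n_+]$. On $[n_-/2,3n_+]$ we have
\begin{equation}
|\phi'|\le C\Big(\frac1x+\frac{x}{\nu^2}\Big),\qquad
\phi''=-\Big(\frac{q}{x^2}+\frac{\beta}{\nu^2}\Big)[1+o(1)],\qquad|\phi'''|\le\frac{C}{x^3}. \label{phi}
\end{equation}
In particular the first three derivatives are bounded by the corresponding powers of $CL/x$, with $L=\ln^4\nu$.

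For $i=0,\pm1$, the definition of $z_n$ reads
\[
z_{n+i}=\tfrac12e^{\mb+\phi(n)}\sum_{m\le n+i}\big[1+(-1)^{n+i-m}\big]\frac{e^{-\mb}\mb^m}{m!}\,e^{\phi(n+i-m)-\phi(n)} .
\]
We replace the last factor by its second order Taylor polynomial in $i-m$, extend the sum over all $m$, and drop the alternating term. There are three errors to consider. For $m\le10\mb$ the Taylor remainder is $O(\mb^3L^3/n^3)$, which is $o(n^{-2})$ because $\mb^3L^3\ll n_-$. For $m>10\mb$ both the factor and its polynomial are at most $Ce^m$, so these terms contribute at most $Ce^{(e^2-1)\mb-10\mb}\le C\nu^{-7}$. Finally, the alternating Poisson average of the polynomial is $O(\mb^2e^{-2\mb})=O(\mb^2\nu^{-4})$. All three errors are $o(n^{-2})$.

Performing the Poisson average and expanding the logarithm, we find
\begin{equation}
\ln z_{n+i}=\ln\tfrac12+\mb+\phi+(i-\mb)\phi'+\tfrac12(i-\mb)^2\phi''+\tfrac12\mb(\phi''+\phi'^2)+o(n^{-2}), \label{lnz}
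\end{equation}
where $\phi$ and its derivatives are evaluated at $n$. We introduce $y=n/\nu$ and the functions
\begin{equation}
P(y)\propto y^qe^{-\alpha y-\beta y^2/2},\qquad h(y)=-(\ln P)''=q/y^2+\beta , \label{P}
\end{equation}
with $P$ normalised on $y>0$. The value of Eq.(\ref{lnz}), and its first and second differences in $i$, then give
\begin{equation}
p_n=\frac{P(y)}{\nu}[1+o(1)],\qquad r_n^2=1+O\Big(\frac{y+1/y}{\nu}\Big),\qquad
\ln\frac{r_{n+1}}{r_n}=\frac{h(y)}{2\nu^2}[1+o(1)], \label{central}
\end{equation}
uniformly in the central range. The normalisation is fixed by Eq.(\ref{tails}). Denoting averages over $P$ by $\langle\cdot\rangle_P$, the mean number of stored atoms is
\begin{equation}
\mu=q+\sum_nnp_n=\nu\langle y\rangle_P[1+o(1)]. \label{mu}
\end{equation}

\section{Phase Diffusion}

In this section we express every coherence function as the survival probability of a random walk, and evaluate it for large $\nu$.

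\subsection{Random walk representation}

By the quantum regression theorem \cite{GC}, $g^{(l)}$ is found by starting from the steady state and evolving with Eq.(\ref{ME}). At each annihilation time we multiply on the left by $a/\sqrt{\mb}$, at each creation time we multiply on the right by $a^\dagger/\sqrt{\mb}$, and at the end we take the trace.

We write the elements of the evolving operator as $\sqrt{p_np_{n'}}\,f(n,n')$. By Eq.(\ref{lower}) the two multiplications replace $f(n,n')$ by $f(n+1,n')$ and $f(n,n'+1)$ respectively. The master equation becomes $\dot f=\mathcal Gf$, where
\begin{equation}
R^{-1}\mathcal Gf=f(n+1,n'+1)+\eta_{nn'}r_nr_{n'}f(n-1,n'-1)-\big[1+r_nr_{n'}+\tfrac12(r_n-r_{n'})^2\big]f(n,n'). \label{G}
\end{equation}
This is the generator of a random walk with losses. The two indices step up together at rate $R$, and down together at rate $Rr_nr_{n'}$. The walker is lost at rate $\frac12R(r_n-r_{n'})^2$, and also with probability $1-\eta_{nn'}$ at each downward step.

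The initial operator has $f(n,n)=1$, and the trace is $\sum p_nf(n,n)$. Hence $g^{(l)}$ is the survival probability of a walker which starts at $(n,n)$ with probability $p_n$. It passes through the $2l$ times in reverse order, and at each of them the appropriate index is raised by one. The difference between the indices has magnitude $|j(t)|$.

There is no loss when $n=n'$. All normalised intensity correlations are therefore exactly one, and the output atoms form a Poisson process. This is a version of Burke's theorem \cite{Burke}.

\subsection{The decay rate}

We now fix $j\ge1$ and label the site $(n,n+j)$ by $n$. Without losses the walk obeys detailed balance with respect to
\[
\pi_n=\sqrt{p_np_{n+j}}\,/Z_j ,
\]
and the normalisation $Z_j$ tends to one by Eq.(\ref{central}). An overbar will denote the average of a function over $\pi$, and $\|f\|^2=\overline{|f|^2}$. We write $\eta_n=\eta_{n,n+j}$ and $\nabla f_n=f_{n+1}-f_n$. The total loss rate is
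\[
\gamma_n=V_n+Rr_nr_{n+j}(1-\eta_n),\qquad V_n=\tfrac12R(r_n-r_{n+j})^2 .
\]
Let $\gamma'_n$ be the same expression with $1-\eta_n$ replaced by $-\ln\eta_n=\xi\ln\cosh\ln(r_{n+j}/r_n)$. At $n=0$ both rates equal $V_0$.

For $n_-\le n\le n_+$, Eq.(\ref{central}) shows that both rates are
\[
(1+\xi)\frac{Rj^2h(y)^2}{8\nu^4}[1+o(1)].
\]
Elsewhere they are at most $CR(1+\epsilon n)\ln(\nu+n)$, by Eq.(\ref{crude}). Since $\pi_n\le p_n+p_{n+j}$, Eq.(\ref{tails}) limits the contribution of these other sites to $O(R\nu^{-25/6}\ln\nu)=o(R\nu^{-4})$. For $q\ge4$ the function $h^2P$ is bounded and decays exponentially, so its Riemann sums converge. Thus
\begin{equation}
\bar\gamma,\ \bar\gamma'=\frac{j^2\ell}{2}[1+o(1)],\qquad\mbox{where}\qquad
\ell\equiv\frac{(1+\xi)R\langle h^2\rangle_P}{4\nu^4}. \label{ell}
\end{equation}
For $0<\delta<1$, let $\gamma^\delta$ equal $\gamma$ when $\delta\le y\le1/\delta$, and zero otherwise. The same estimates give
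\begin{equation}
\max_n\gamma_n^\delta\le C_\delta\ell,\qquad
\lim_{\delta\to0}\lim_{\nu\to\infty}\ell^{-1}\,\overline{(\gamma-\gamma^\delta)}=0 . \label{split}
\end{equation}

Estimating the linewidth from the initial decay rate, and the need for a number distribution which vanishes faster than the third power at its edge, are familiar from Ostrowski \textit{et al.}\ \cite{Ost23}. It remains to prove that this rate persists for all times. The reason is that the walk relaxes in a time of order $\nu^2/R$, which is much less than $1/\ell$. Precisely,
\begin{equation}
\|f-\bar f\|\le C\nu\|\nabla f\| . \label{poinc}
\end{equation}

We obtain Eq.(\ref{poinc}) by Hardy's method \cite{Chen}. Equations (\ref{right}) and (\ref{left}) show that, with $M=C\nu$,
\begin{equation}
\sum_{i\le n}\pi_i\le M\pi_n\quad(n<n_*),\qquad\sum_{i>n}\pi_i\le M\pi_n\quad(n\ge n_*). \label{hardy}
\end{equation}
For real $f$ put $F=f-f_{n_*}$. Summation by parts gives
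\[
\|F\|^2=\sum_{n<n_*}(F_n^2-F_{n+1}^2)\sum_{i\le n}\pi_i+\sum_{n\ge n_*}(F_{n+1}^2-F_n^2)\sum_{i>n}\pi_i
\le2M\|F\|\,\|\nabla f\|+M\|\nabla f\|^2 .
\]
Hence $\|f-\bar f\|\le\|F\|\le(2M+1)\|\nabla f\|$. The complex case follows by taking real and imaginary parts. The functions we use grow at most polynomially in $n$, so all sums converge absolutely.

Let the walker start with distribution $\pi$, and let $\pi f_\tau$ be the distribution of survivors after a time $\tau$. Since $\pi$ is stationary without losses, $0\le f_\tau\le1$. The survival probability $\bar f_\tau$ is the mean of $e^{-\int V}\prod\eta$ over the lossless stationary walk, where the product is over downward steps. Jensen's inequality then gives
\begin{equation}
\bar f_\tau\ge e^{-\bar\gamma'\tau}. \label{lowerb}
\end{equation}

For an upper bound we use Eq.(\ref{G}) and detailed balance, which give, for $f=f_\tau$,
\begin{equation}
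-\frac12\frac{d}{d\tau}\|f\|^2=R\|\nabla f\|^2+\overline{Vf^2}+R\sum_{n\ge1}\pi_{n-1}(1-\eta_n)f_nf_{n-1}. \label{form}
\end{equation}
Every term is nonnegative, so we may keep only the losses in $\delta\le y\le1/\delta$. There $1-\eta_n=O(\nu^{-4})$, and we apply in turn the inequalities
\[
f_nf_{n-1}\ge(1-\delta)f_n^2-\frac{(\nabla f_{n-1})^2}{4\delta},\qquad
f_n^2\ge(1-\delta)\bar f^{\,2}-\frac{(f_n-\bar f)^2}{\delta}.
\]
For large $\nu$ the right side of Eq.(\ref{form}) is therefore at least
\[
\tfrac12R\|\nabla f\|^2+(1-\delta)^2\,\overline{\gamma^\delta}\,\bar f^{\,2}-\frac{C_\delta\ell}{\delta}\|f-\bar f\|^2
\ \ge\ (1-\delta)^2\,\overline{\gamma^\delta}\,\|f\|^2 .
\]
The last step uses Eq.(\ref{poinc}) and $\ell\ll R/\nu^2$. As $\delta$ is arbitrary, Eq.(\ref{split}) gives
\begin{equation}
\|f_\tau\|\le\exp\big\{-\tfrac12j^2\ell\tau[1-o(1)]\big\}, \label{upperb}
\end{equation}
with $o(1)$ independent of $\tau$. Expanding the square and using Eqs.(\ref{lowerb}) and (\ref{upperb}), we conclude that
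\begin{equation}
\sup_{\tau\ge0}\big\|f_\tau-e^{-j^2\ell\tau/2}\big\|^2\longrightarrow0 . \label{relax}
\end{equation}

\subsection{Coherence functions}

We now follow the walk through all $2l$ times, for fixed $l$. Just before each of these times we discard any walker with an index above $n_+$. Let $\varrho$ be the distribution of the remaining survivors, and $\pi$ the stationary distribution for the current index difference. Let $S$ be the expression (\ref{ideal}), integrated over the part of the time axis already traversed. We claim that, uniformly in all the times,
\begin{equation}
\varrho_n\le C\pi_n,\qquad\sum_n|\varrho_n-S\pi_n|=o(1). \label{claim}
\end{equation}

Initially $\varrho=\pi=p$ and $S=1$. Between the operator times the evolution preserves order and does not increase sums of absolute values. It also takes $\pi$ to $\pi f_\tau$, with $f_\tau=1$ when the indices are equal. By Eq.(\ref{relax}) it therefore preserves both statements.

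Raising one index takes the weights $\sqrt{p_np_{n'}}$ to the corresponding weights on the next diagonal, multiplied by the value of $r$ at the raised index. This factor is bounded for the walkers we have kept, and is $1+o(1)$ outside a set of probability $o(1)$. Both statements are again preserved, and Eq.(\ref{claim}) follows after finitely many steps. By the first statement and Eq.(\ref{tails}), the discarded probability is smaller than any power of $1/\nu$.

The second statement shows that $g^{(l)}-g^{(l)}_{\rm id}=o(1)$ uniformly. To verify Eq.(\ref{cond}) we need a sharper estimate at short times. The survival probability decreases at rate $\sum\varrho_n\gamma_n$, and
\[
\Big|\sum_n(\varrho_n-S\pi_n)\gamma_n\Big|\le C_\delta\ell\sum_n|\varrho_n-S\pi_n|+C\,\overline{(\gamma-\gamma^\delta)} .
\]
Letting $\nu\to\infty$ and then $\delta\to0$ shows that the left side is $o(\ell)$. The rate is therefore $\frac12j^2\ell S+o(\ell)$, and its first term is the rate of decrease of $S$. Integrating over the span $T$ of the $2l$ times, and combining the two estimates, we obtain
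\begin{equation}
\big|g^{(l)}-g^{(l)}_{\rm id}\big|\le o(1)\min(1,\ell T)+O(\nu^{-4}). \label{glauber}
\end{equation}

To calculate $\coh$ we must also control the tail of $g^{(1)}$. For $j=1$ and $\tau\ge0$,
\begin{equation}
g^{(1)}(\tau,0)=Z_1\sum_n\pi_nr_{n+1}\,(e^{\mathcal G\tau}1)_n . \label{g1}
\end{equation}
The function $e^{\mathcal G\tau}1$ lies between zero and one. It satisfies Eq.(\ref{form}), because $\mathcal G$ and its adjoint have the same quadratic form, and so it too obeys Eq.(\ref{upperb}). The Cauchy-Schwarz inequality now gives $0\le g^{(1)}\le Ce^{-\ell\tau/4}$. The spectrum peaks at $\omega=0$, and dominated convergence in the variable $\ell\tau$ gives $\coh=(4R/\ell)[1+o(1)]$.

\subsection{Results}

We have proved the following for the master equation (\ref{ME}) with the parameters (\ref{param}). The output counts are exactly Poissonian. The coherence functions of every fixed order approach those of an ideal laser beam, uniformly in their arguments, with the error bound (\ref{glauber}). By Eqs.(\ref{mu}) and (\ref{ell}) the coherence is
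\begin{equation}
\coh=\frac{16\,\mu^4}{(1+\xi)\langle y\rangle_P^4\,\big\langle(q/y^2+\beta)^2\big\rangle_P}\,[1+o(1)], \label{result}
\end{equation}
with $P$ given by Eq.(\ref{P}). For $T=O(\coh^{1/2}/R)$ we have $\ell T=O(\coh^{-1/2})$, so Eq.(\ref{glauber}) implies Eq.(\ref{cond}). The model thus meets the conditions of the Heisenberg limit, and attains its scaling with either form of gain.

The simplest case is $\epsilon=0$, for which $H$ contains a single collision process. Taking $\alpha=1$, $\beta=0$ and $q=7$, we have $\langle y\rangle_P=8$ and $\langle h^2\rangle_P=7/120$. Adiabatic gain then gives $\coh/\mu^4\to15/224\approx0.067$.

A better choice is $\alpha=0$, $\beta=1$ and $q=4$. In this case $\langle y^{-2}\rangle_P=\langle y^{-4}\rangle_P=1/3$, so that $\langle h^2\rangle_P=9$, while $\langle y\rangle_P^2=128/9\pi$. With adiabatic gain Eq.(\ref{result}) becomes Eq.(\ref{main}). Stimulated gain gives half as much.

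The best published model with Poissonian output is that of Baker \textit{et al.}, with $\coh\approx0.062\mu^4$ \cite{Baker,Ost25}. Equation (\ref{main}) exceeds this by 40\%. The sub-Poissonian models of Ostrowski \textit{et al.}\ \cite{Ost23} reach two to four times the value of Baker \textit{et al.}, but under a weaker condition than Eq.(\ref{cond}), and with prescribed nonlinear couplers. We have not treated sub-Poissonian pumping, and we do not claim that our coefficient is optimal.

\section{Elastic Collisions}

The Hamiltonian (\ref{H}) assumes that elastic collisions have been tuned away. In this section we find how accurately this must be done, for the case of adiabatic gain.

Elastic collisions and detunings add a quadratic polynomial in the occupation numbers. Terms containing $d^\dagger d$ vanish on the ladder. There $c^\dagger c=(n-m)/2$ and $b^\dagger b=c^\dagger c+q$, so the remainder has the form
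\[
\hbar\,[u_0n^2+u_1nm+u_2m(m-1)+u_3m],
\]
apart from constant and linear terms in $n$, which at most displace the line. In the limit of large $\Delta$ and $\Omega$ only the expectation value in $|n\rangle$ survives,
\begin{equation}
E_n/\hbar=u_0n^2+(u_1n+u_3)\mb r_n^2+u_2\mb^2r_n^2r_{n-1}^2 .
\end{equation}
The steady state is unchanged. For $j=1$ the generator becomes $\mathcal G+i\omega$, where $\omega_n=(E_{n+1}-E_n)/\hbar$. From Eq.(\ref{central}) in the central range, and Eqs.(\ref{tails}) and (\ref{crude}) outside it, the spread $\sigma=\|\omega-\bar\omega\|$ satisfies
\begin{equation}
\sigma\le C\Big[|u_0|\nu+\frac{|u_1|\mb}{\nu}+\frac{|u_2|\mb^2+|u_3|\mb}{\nu^2}\Big]. \label{sigma}
\end{equation}

Let $\chi=\int_0^\infty e^{[\mathcal G+i(\omega-\bar\omega)]\tau}1\,d\tau$, so that $[\mathcal G+i(\omega-\bar\omega)]\chi=-1$. The modulus of $\chi_n$ is at most the mean lifetime of a walker starting at $n$. This grows at most linearly in $n$, because the mean time to step from $n+1$ to $n$ is $\sum_{i>n}\pi_i/R\pi_n$, which is bounded by Eq.(\ref{hardy}). Averaging the equation for $\chi$ against $\chi^*$, and then against $1$, gives
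\begin{gather}
W\equiv\mathrm{Re}\,\bar\chi=R\|\nabla\chi\|^2+\overline{V|\chi|^2},\\
1=\overline{V\chi}-i\,\overline{(\omega-\bar\omega)(\chi-\bar\chi)}\le\sqrt W\,\Big(\sqrt{\bar V}+C\nu\sigma/\sqrt R\Big),
\end{gather}
where we have used Eq.(\ref{poinc}). By Eqs.(\ref{g1}) and (\ref{poinc}), the spectrum at $\bar\omega$ is at least $2R(W-C\nu\sqrt{W/R})$. Since $\bar V=\frac12\ell[1+o(1)]$, we find for $\sigma=O(R/\nu^3)$ that
\begin{equation}
\coh\ge\frac{4R}{\ell}\,\frac{1-o(1)}{(1+C\nu^3\sigma/R)^2}.
\end{equation}
According to Eq.(\ref{sigma}), the coherence therefore remains of order $\mu^4$ provided that
\begin{equation}
u_0=O(R/\mu^4),\qquad u_1=O(\kappa/\mu^2),\qquad\mb|u_2|+|u_3|=O(\kappa/\mu).
\end{equation}

These tolerances are severe, and the model is an existence result rather than an experimental design. We have neglected loss from the storage modes $b$ and $c$. The pump pulses must be short compared with $1/R$ and yet resolve the gap in Eq.(\ref{gap}), and we have not bounded the errors due to finite pulses. Within these idealisations, neither two-body interactions nor a linear output coupler confine an atom laser to the standard $\mu^2$ scaling.

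\begin{thebibliography}{99}
\bibitem{Baker} T.J. Baker, S.N. Saadatmand, D.W. Berry and H.M. Wiseman, Nature Phys. \textbf{17}, 179 (2021); arXiv:2009.05296. Equation (\ref{cond}) is the condition given in the Methods of the arXiv version.
\bibitem{BS} R. Ballagh and C.M. Savage, \textit{The theory of atom lasers}, arXiv:cond-mat/0008070 (2000).
\bibitem{Holland} M. Holland, K. Burnett, C. Gardiner, J.I. Cirac and P. Zoller, Phys. Rev. A \textbf{54}, R1757 (1996).
\bibitem{WMW} H.M. Wiseman, A. Martins and D.F. Walls, Quantum Semiclass. Opt. \textbf{8}, 737 (1996).
\bibitem{Zobay} O. Zobay and P. Meystre, \textit{Phase dynamics in a binary-collisions atom laser scheme}, arXiv:cond-mat/9711231 (1997).
\bibitem{WT} H.M. Wiseman and L.K. Thomsen, Phys. Rev. Lett. \textbf{86}, 1143 (2001); L.K. Thomsen and H.M. Wiseman, Phys. Rev. A \textbf{65}, 063607 (2002).
\bibitem{Wiseman99} H.M. Wiseman, Phys. Rev. A \textbf{60}, 4083 (1999); arXiv:quant-ph/9903082.
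\bibitem{Ost23} L.A. Ostrowski, T.J. Baker, S.N. Saadatmand and H.M. Wiseman, arXiv:2208.14081 and arXiv:2208.14082 (2022).
\bibitem{Ost25} L.A. Ostrowski, T.J. Baker, D.W. Berry and H.M. Wiseman, arXiv:2502.16883 (2025).
\bibitem{Liu} C. Liu, M. Mucci, X. Cao, M.V.G. Dutt, M. Hatridge and D. Pekker, Nature Commun. \textbf{12}, 5620 (2021).
\bibitem{Somech} O. Somech and H.M. Wiseman, \textit{Collectively pumped superradiant laser with coherence scaling beyond the standard quantum limit}, arXiv:2611.05976 (2026).
\bibitem{Ost26} L.A. Ostrowski, G. Pantaleoni, H.M. Wiseman and D.W. Berry, \textit{Cascading amplifiers can create exponentially large coherence}, arXiv:2607.28716 (2026).
\bibitem{Law} C.K. Law, H. Pu and N.P. Bigelow, Phys. Rev. Lett. \textbf{81}, 5257 (1998).
\bibitem{Chen} M.-F. Chen, \textit{Eigenvalues, Inequalities, and Ergodic Theory} (Springer, London, 2005).
\bibitem{GC} C.W. Gardiner and M.J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
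\bibitem{Wiseman97} H.M. Wiseman, Phys. Rev. A \textbf{56}, 2068 (1997).
\bibitem{Burke} P.J. Burke, Oper. Res. \textbf{4}, 699 (1956).
\end{thebibliography}

\end{document}
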